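\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{{\bf e}}
\newcommand{\m}{{\bf m}}
\newcommand{\z}{{\bf z}}
\newcommand{\Poly}{{\rm Poly}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\GL}{{\rm GL}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}\quad}{\hfill$\triangleleft$\par\medskip}

\begin{document}

\title[Prescribed ramification in positive characteristic]
{Rational functions and linear series with prescribed ramification
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the separable rational functions with given ramification indices
$e_1,\dots,e_n$ at generic points over an algebraically closed field of
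characteristic $p>0$, with no restriction on $p$ or on the size of the indices.
Up to automorphisms of the target, their number equals the number of Jordan
blocks of size $1$ in the tensor product of Jordan blocks of sizes
$e_1,\dots,e_n$. It is a product of $sl_2$ Verlinde numbers, one for each
digit in base $p$.

This is the two-dimensional case of a theorem on spaces of polynomials of any
dimension which have a non-zero Wronskian, arbitrary ramification at two points,
and special ramification at the others. These spaces are transversal
intersection points of Schubert cells. They correspond to the semistandard
tableaux which satisfy an interlacing condition modulo every power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and $q$ stands for one of the powers $p,p^2,p^3,\dots$

\medskip
A rational function $R\in k(x)$ is {\it separable} if $R'\neq0$. Its
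{\it ramification index} at $z\in\PP^1$ is the multiplicity with which it takes
the value $R(z)$ at $z$. Two functions are in the same {\it class} if they
differ by an automorphism of the target line. Fix $n\geq3$ and positive integers
$d$ and $\e=(e_1,\dots,e_n)$ such that
$$
(e_1-1)+\dots+(e_n-1)=2d-2 .
$$
A separable function of degree $d$ with these indices at distinct points
$z_1,\dots,z_n$ is ramified nowhere else, and it can exist only if all $e_i$ are
prime to $p$. Both facts follow from the Riemann--Hurwitz formula.

\medskip
\centerline{\it How many classes of such functions are there?}

\medskip
Write $\sharp(\e)$ for the answer when the points are {\it generic}, that is,
lie in a suitable dense Zariski open subset of $(\PP^1)^n$.

Over $\C$, the question was answered by L.~Goldberg \cite{G} for simple critical
points and by I.~Scherbak \cite{S} in general. The number is the multiplicity of
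the trivial $sl_2$-module in the tensor product of the irreducible modules of
dimensions $e_1,\dots,e_n$. B.~Osserman posed the question in characteristic $p$.
He answered it when all $e_i<p$, \cite{O1}, and when $n=3$, \cite{O2}.
The remaining range, which he called low characteristic, was left open there.

\medskip
Let $\langle e\rangle_q$ be the distance from $e$ to the nearest multiple of
$2q$. For $e$ prime to $p$, define its {\it digits} by
$$
e^{(0)}=\langle e\rangle_p\,,\qquad
e^{(N)}=2\left\lfloor\frac{\langle e\rangle_{p^{N+1}}}{p^N}\right\rfloor+1\,,
\quad N\geq1 .
$$
Recall the $sl_2$ Verlinde numbers,
$$
\nu_l(c_1,\dots,c_n)=\frac2l\,\sum_{j=1}^{l-1}
\Big(\sin\frac{\pi j}{l}\Big)^{2-n}\prod_{i=1}^n\sin\frac{\pi jc_i}{l}\,.
$$

\begin{thm}\label{T1}
For every $p$ and every $\e$, the number $\sharp(\e)$ equals the number of Jordan
blocks of size $1$ of the multiplication by $x_1+\dots+x_n$ in the algebra
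$k[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n})$. If all $e_i$ are prime to $p$, then
\begin{equation}\label{formula}
\sharp(\e)=\nu_p\big(e_1^{(0)},\dots,e_n^{(0)}\big)\,
\prod_{N\geq1}\nu_{2p}\big(e_1^{(N)},\dots,e_n^{(N)}\big)\,,
\end{equation}
where almost all factors are equal to $1$.
\end{thm}

The numerator and the denominator of a rational function span a plane of
polynomials. Our main result treats spaces of any dimension.

Let $V\subset k[x]$ have dimension $r$. Its {\it exponents} at $z\in k$ are the $r$
orders of vanishing at $z$ of its non-zero elements, and its {\it degrees} are the
$r$ degrees of these elements. Put $\theta=x\,d/dx$. We take {\it the Wronskian} in
the form
$$
W[f_1,\dots,f_r]=\det\big(\theta^{\,j-1}f_i\big)_{1\leq i,j\leq r}\,,
$$
which is $x^{r(r-1)/2}$ times the usual one. It vanishes identically for $r>p$, so
we assume $2\leq r\leq p$.

Let $A=\{a_1<\dots<a_r\}$ and $B=\{b_1<\dots<b_r\}$ be sets of nonnegative
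integers, and write $\sigma(A)=a_1+\dots+a_r$. Let $\m=(m_1,\dots,m_n)$, $n\geq1$,
be nonnegative integers with the sum $\sigma(B)-\sigma(A)$, and let
$\z=(z_1,\dots,z_n)$ be distinct non-zero points. Say that $V$ {\it has the type}
$(A,B;\m;\z)$ if
\begin{itemize}
\item the Wronskian of a basis of $V$ is not zero;
\item the exponents of $V$ at $0$ form the set $A$, and its degrees form the set $B$;
\item the exponents of $V$ at $z_i$ are $0,1,\dots,r-2,\ r-1+m_i$, for every $i$.
\end{itemize}
Call $A\to B$ {\it an admissible step} if
\begin{equation}\label{interlace}
a_1\leq b_1<a_2\leq b_2<\dots<a_r\leq b_r
\end{equation}
and if, for every $q$, the $2r$ numbers $a_j$, $b_j+\frac12$ give distinct points of
the circle $\R/q\Z$, on which the points of the two kinds alternate.
{\it An admissible chain} is a sequence of admissible steps
$$
A=A_0\to A_1\to\dots\to A_n=B\,,\qquad \sigma(A_i)-\sigma(A_{i-1})=m_i\,.
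$$

\begin{thm}\label{T2}
For generic $\z$, the number of spaces of the type $(A,B;\m;\z)$ equals the number
of admissible chains. At each of these spaces, the Schubert cells defined by the
conditions at $0,\infty,z_1,\dots,z_n$ meet transversally.
\end{thm}

\noindent{\bf Remarks:}
\begin{itemize}
\item
The chains subject to (\ref{interlace}) alone are the semistandard skew tableaux of
content $\m$. They count the solutions over $\C$, see \cite{So}, \cite{MTV}.
Likewise, over $\C$ the Jordan blocks of size $1$ are the trivial $sl_2$-summands,
so the first assertion of Theorem~\ref{T1} becomes the count of \cite{S}.
\item
For $p=2$ and odd $e_i$, formula (\ref{formula}) gives $1$ if the binary sum without
carries of $e_1-1,\dots,e_n-1$ is zero, and $0$ otherwise. For $p=3$, even $n$ and
$e_1=\dots=e_n=4$, it gives $(2^{n-1}+1)/3$.
\item
For special points the number may be infinite. For odd $p$, all polynomials
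$x^{p+2}+cx^p-x$ have the same ramification, \cite{O1}. As $c\to\infty$, their
classes tend to the inseparable class of $x^p$. Limits of this kind are the main
difficulty.
\item
The closest earlier work, besides \cite{O1}, \cite{O2}, is on dormant opers
(S.~Mochizuki \cite{M}, Y.~Wakabayashi \cite{W1}, \cite{W2}). For odd $p$, the paper
\cite{W2} counts dormant ${\rm PGL}_2$-opers of higher level by numberings of
trivalent graphs, subject to inequalities modulo powers of $p$. Our rational functions
define such opers, and the inequalities are of the same kind as those of
Sec.~\ref{s51}. Thus for $r=2$ and odd $p$ our count overlaps with that work, where the
idea of using all powers of the Frobenius map also appears. We do not use its results.
To our knowledge, Theorem~\ref{T2} is new for $r\geq3$ and for $p=2$, and so is the
count by Jordan blocks.
\end{itemize}

\medskip
Theorem~\ref{T2} is proved in three steps.

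\bigskip\noindent\underline{{\it STEP 1.}}\quad
In Sec.~\ref{S2} we settle the case $n=1$. Here the alternation modulo $p$ is the
familiar condition for a hypergeometric equation to have a full set of solutions in
characteristic $p$, cf.~\cite{BH}.

\bigskip\noindent\underline{{\it STEP 2.}}\quad
Let $K$ be the algebraic closure of $k((t))$, with the $t$-adic absolute value.
Take points of $K$ such that
\begin{equation}\label{apart}
0<|z_1|<|z_2|<\dots<|z_n| .
\end{equation}
In Sec.~\ref{S3} we show that for every $V\subset K[x]$ of the type $(A,B;\m;\z)$
and every $\zeta\in K^*$,
\begin{equation}\label{limit}
\text{the limit of $\{f(\zeta x)\mid f\in V\}$ at $t=0$ has a non-zero Wronskian.}
\end{equation}
This is the main step. We go through the spans of $V$ over the fields
$K(x^p)\supset K(x^{p^2})\supset\dots$ A failure of (\ref{limit}) would produce a
non-zero nilpotent Higgs field on the limit of one of these spans, and Step~1 leaves
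no room for such a field. (Bundles without nilpotent Higgs fields are the very
stable bundles of \cite{L}.)

\bigskip\noindent\underline{{\it STEP 3.}}\quad
By Step 2, every solution determines an admissible chain. In Sec.~\ref{S4} we show
that every admissible chain comes from exactly one solution. We use a coordinate
version of the smoothing argument of D.~Eisenbud and J.~Harris, \cite{EH}.

\bigskip
Theorem~\ref{T1} is deduced in Sec.~\ref{S5}. In Sec.~\ref{S6} we find the degree of
the Wronski map in characteristic $p$, and show by examples that the hypotheses of
Theorem~\ref{T2} cannot be dropped.

\section{Three ramification points}\label{S2}

The results of this section will be applied both over $k$ and over $K$.

\subsection{Wronskians and Schubert cells}\label{s21}
The Wronskian is multilinear over $k(x^p)$, the field of constants of $\theta$.
It is non-zero exactly when its arguments are linearly independent over this field.

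Let a space of dimension $l$ have the exponents $\epsilon_1,\dots,\epsilon_l$ at $z$.
Then its Wronskian vanishes at $z$ to order at least $\sum\epsilon_j-\binom l2$ if
$z\neq0$, and at least $\sum\epsilon_j$ if $z=0$. The degree of the Wronskian is at
most the sum of the degrees of the space. In each case the coefficient of the extreme
term is a Vandermonde determinant, up to a non-zero factor. So the bound is attained
if and only if the exponents, or the degrees, are distinct modulo $p$.

Let $\Poly_d$ be the space of polynomials of degree at most $d$, where $d$ is large
enough. Let $G$ be the Grassmannian of its $r$-dimensional subspaces, and
$D=\dim G=r(d+1-r)$. Prescribing the exponents at a point, or the degrees, defines
{\it a Schubert cell} in $G$. The cells of the type $(A,B;\m;\z)$ are smooth, of
codimensions
$$
\sigma(A)-\binom r2\,,\qquad rd-\binom r2-\sigma(B)\,,\qquad m_1,\ \dots,\ m_n\,.
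$$
These numbers add up to $D$.

\begin{prop}\label{p1}
Let $V$ lie in the closures of these cells and have a non-zero Wronskian $W$. Then $V$
has the type $(A,B;\m;\z)$, and
$$
W={\rm const}\cdot x^{\sigma(A)}(x-z_1)^{m_1}\cdots(x-z_n)^{m_n}.
$$
The degrees of $V$ are distinct modulo $p$, and so are its exponents at any point.
Outside $0,z_1,\dots,z_n$ the exponents are $0,\dots,r-1$.
\end{prop}

\begin{pf}
The polynomial $W$ is divisible by the displayed product, and its degree is at most
$\sigma(B)=\sigma(A)+\sum m_i$. Hence all the bounds above are attained.
\end{pf}

\subsection{Laurent polynomials of small width}\label{s22}
If $x^\alpha$ and $x^\beta$ are the lowest and the highest monomials of a Laurent
polynomial $g\neq0$, call $[\alpha,\beta]$ its {\it interval} and
$w(g)=\beta-\alpha$ its {\it width}.

\begin{prop}\label{p2}
Let $g_1,\dots,g_r$ be Laurent polynomials with a non-zero Wronskian, and put
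$\epsilon=r-1+\sum w(g_j)$. Suppose that $s=\sum c_jg_j\neq0$, $c_j\in k$, is divisible
by $(x-1)^\epsilon$. Then all $c_j$ are non-zero, and the intervals of the $g_j$ are
pairwise disjoint. If $\epsilon<q$, their images in $\R/q\Z$ are disjoint as well.
\end{prop}

\begin{pf}
Let $h_1,\dots,h_{r-1}$ be a basis of a hyperplane in $\Span\{g_j\}$ which contains $s$.
They are independent over $k(x^p)$, so their Wronskian is not zero. Its width is at
most $\sum w(h_j)$, and it vanishes at $1$ to order at least $\epsilon-(r-2)$. Therefore
$$
w(h_1)+\dots+w(h_{r-1})>w(g_1)+\dots+w(g_r).
$$
If $c_j=0$, omitting $g_j$ contradicts this inequality. Replacing a pair $g_i,g_j$ by
$c_ig_i+c_jg_j$, we get $w(c_ig_i+c_jg_j)>w(g_i)+w(g_j)$. So the two intervals do not meet.

Finally, $x^q-1=(x-1)^q$. If $\epsilon<q$, the hypotheses therefore remain true when each
$g_j$ is multiplied by its own integer power of $x^q$.
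\end{pf}

Put $y=x^q$. Call a basis of a $k[y^{\pm1}]$-submodule of $k[x^{\pm1}]$ {\it minimal} if
the sum of its widths is the least possible. The left ends of the intervals of a minimal
basis are distinct modulo $q$. Otherwise, for some pair with $w(g_i)\leq w(g_j)$,
subtracting a suitable $cy^lg_i$ from $g_j$ would decrease the width. The right ends are
distinct modulo $q$ for the same reason. Similarly, any $V\subset k[x]$ has a basis with
distinct left ends and distinct right ends.

\subsection{The span of $V$ over $k(x^q)$}\label{s23}
Let $V$ have the type $(A,B;\m;\z)$, and let $y=x^q$. Put
$$
E_q=k(y)\cdot V\subset k(x)\,,\qquad \Lambda_q=E_q\cap k[x^{\pm1}] .
$$
Since the Wronskian is not zero, $E_q\cong k(y)\otimes_kV$, and $\Lambda_q$ is a free
$k[y^{\pm1}]$-module of rank $r$. Define a connection on $E_q$ by
$$
\nabla(uf)=y\,\frac{du}{dy}\,f\,,\qquad u\in k(y),\ f\in V .
$$
We have $\nabla^p=\nabla$, and the eigenspaces of $\nabla$ are $y^lE_{pq}$, $0\leq l<p$.

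\begin{prop}\label{p3}
Let $g_1,\dots,g_r$ be a basis of $\Lambda_q$, and $\nabla g_j=\sum_l\Gamma_{lj}(y)g_l$.
Let $\epsilon_i$ be the remainder of $r-1+m_i$ modulo $q$. Then
\begin{itemize}
\item
$W[g_1,\dots,g_r]$ is a monomial times $\prod_i(x-z_i)^{\epsilon_i-r+1}$;
\item
the matrix $\Gamma$ has at most simple poles at the points $y=z_i^q$, and no other poles
in $k^*$;
\item
for every $i$ there is a non-zero vector $c\in k^r$ such that $\sum c_jg_j$ is divisible
by $(x-z_i)^{\epsilon_i}$ and all columns of the residue of $\Gamma$ at $z_i^q$ are
multiples of $c$.
\end{itemize}
\end{prop}

\begin{pf}
Fix $z\in k^*$ and a basis $f_j$ of $V$ with orders $o_1<\dots<o_r$ at $z$. Put
$\tilde f_j=f_j/(y-z^q)^{\lfloor o_j/q\rfloor}$. By Proposition~\ref{p1}, the orders of
the $\tilde f_j$ are numbers in $[0,q-1]$ which are distinct modulo $p$. Hence
$\sum u_j(y)\tilde f_j$ is regular at $z$ if and only if all $u_j$ are regular at $z^q$.
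So the transition matrix between the bases $g_j$ and $\tilde f_j$ is regular and
invertible at $z^q$. This gives the order of the Wronskian at $z$.

If $z$ is not one of the $z_i$, then $\tilde f_j=f_j$ and $\nabla\tilde f_j=0$ for all $j$.
If $z=z_i$, the same holds for $j<r$, while $\tilde f_r$ has the order $\epsilon_i$ and
$$
\nabla\tilde f_r=-\lfloor o_r/q\rfloor\,\frac{y}{y-z_i^q}\,\tilde f_r\,.
$$
Write $\tilde f_r=\sum u_j(y)g_j$ and take $c_j=u_j(z_i^q)$.
\end{pf}

\subsection{The proof of Theorem~\ref{T2} for $n=1$}\label{s24}

\begin{prop}\label{p4}
A space of the type $(A,B;m;1)$ exists if and only if the step $A\to B$ is admissible.
It is then unique, and the three cells meet transversally at it.
\end{prop}

\begin{pf}
1) Suppose that $V$ exists. Choose a basis $f_j$ whose left ends form $A$ and whose right
ends form $B$. The widths add up to $m$, so Proposition~\ref{p2} applies. It gives
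(\ref{interlace}). After reordering and rescaling, $f_j$ has the interval $[a_j,b_j]$, and
$s=f_1+\dots+f_r$ is divisible by $(x-1)^{r-1+m}$.

Next take a minimal basis $g_j$ of $\Lambda_q$. The orders at $0$ of the non-zero elements
of $E_q$ lie in $A+q\Z$. So the left ends of the $g_j$ represent $A$ modulo $q$, and
likewise the right ends represent $B$. Both sets are distinct modulo $p$, hence the
Wronskian of the $g_j$ has the width $\sum w(g_j)$. By Proposition~\ref{p3}, this width is
$\epsilon_1-r+1$, and Proposition~\ref{p2} applies with $\epsilon=\epsilon_1<q$. Thus the
intervals of the $g_j$ give disjoint arcs of $\R/q\Z$. This is the required alternation.

\medskip
2) Call a finite set $S$ of nonnegative integers {\it balanced} if, for every $q$, the
numbers of its elements in any two classes modulo $q$ differ by at most $1$. Let $P(S)$
be the span of $x^c$, $c\in S$. We claim that for a balanced set of $l$ elements, no
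non-zero element of $P(S)$ is divisible by $(x-1)^l$. Indeed, the determinant of the
corresponding linear system is
$$
\det\binom cj_{c\in S,\ 0\leq j<l}=
\frac{\prod_{c<c'}(c'-c)}{0!\,1!\cdots(l-1)!}\,.
$$
The $p$-adic order of the numerator is the sum over $q$ of the numbers of pairs congruent
modulo $q$. It is the same for all balanced sets of $l$ elements. One of them is
$\{0,\dots,l-1\}$, for which the determinant is $1$.

\medskip
3) Let the step be admissible, and let $S$ be the set of integers in
$\bigcup_j[a_j,b_j]$. It has $r+m$ elements. For $\xi\in\R/q\Z$, count the points of
$\bigcup_j[a_j,b_j+\frac12)$ lying over $\xi$. This function of $\xi$ goes up by $1$ at
each $a_j$ and down by $1$ at each $b_j+\frac12$. By the alternation it takes just two
consecutive values, and it takes the larger one at every $a_j$ and every $b_j$. Hence
the sets $S$, $S\setminus\{a_j\}$, $S\setminus\{b_j\}$ are all balanced.

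By 2), the elements of $P(S)$ divisible by $(x-1)^{r-1+m}$ form a line $ks$, and all the
monomials $x^{a_j}$, $x^{b_j}$ occur in $s$. Cut $s$ into pieces $f_j$ with the intervals
$[a_j,b_j]$. Their span $V$ has a non-zero Wronskian, because the $a_j$ are distinct
modulo $p$. It has the required type by Proposition~\ref{p1}, and by 1) there is no other
such space.

\medskip
4) Let $\eta\in{\rm Hom}(V,\Poly_d/V)$ be tangent to the three cells. Modulo $V$, the
element $\eta f_j$ has a representative divisible by $x^{a_j}$ and a representative of
degree at most $b_j$. Since the intervals are disjoint, it has a representative $h_j$ with
both properties. The condition at $1$ says that $h_1+\dots+h_r+f$ is divisible by
$(x-1)^{r-1+m}$ for some $f\in V$. This polynomial lies in $P(S)$, so it is a multiple of
$s$. Therefore $h_j\in kf_j$, and $\eta=0$.
\end{pf}

\section{Limits of solutions: nilpotent Higgs fields}\label{S3}

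In this section the points satisfy (\ref{apart}), and $V\subset K[x]$ has the type
$(A,B;\m;\z)$. The spaces $E_q$ and $\Lambda_q$ are formed over $K$.

\subsection{Reductions}\label{s31}
For $\rho\in|K^*|$ put $|\sum c_lx^l|_\rho=\max|c_l|\rho^l$, and extend this norm to $K(x)$
by multiplicativity. A function $f$ with $|f|_1\leq1$ has {\it a reduction}
$\bar f\in k(x)$. The definitions below are given for $\rho=1$. For another $\rho$, we first
substitute $\zeta x$ for $x$, where $|\zeta|=\rho$. The substitution commutes with $\theta$
and with the constructions of Sec.~\ref{s23}.

Let $y=x^q$. Call $g_1,\dots,g_r\in K(x)$ {\it orthonormal} if their norms are $1$ and
their reductions are independent over $k(y)$. In this case
$|\sum u_j(y)g_j|_1=\max|u_j|_1$. The space $E_q$ has an orthonormal basis. To get one,
expand any basis in $1,x,\dots,x^{q-1}$, choose an $r\times r$ minor of the largest norm,
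and make the corresponding submatrix the identity. So the reductions of the elements of
$E_q$ of norm at most $1$ form an $r$-dimensional $k(y)$-space $\bar E_q\subset k(x)$.
The same construction over $K$ gives the limit $\bar V\subset k[x]$ of $V$.

Say that $E_q$ is {\it good at $\rho$} if a basis of its reduction at $\rho$ has a non-zero
Wronskian.

\subsection{A bound for the connection}\label{s32}

\begin{prop}\label{p5}
If $E_q$ is good at every $\rho$, then $|\nabla f|_\rho\leq|f|_\rho$ for all $f\in E_q$ and
all $\rho$.
\end{prop}

\begin{pf}
1) Define $\nabla_0$ on $K(x)$ by $\nabla_0(ux^l)=y\frac{du}{dy}\,x^l$ for $u\in K(y)$ and
$0\leq l<q$. Then $\nabla_0x^a=\lfloor a/q\rfloor x^a$. Neither $\nabla_0$ nor $\theta$
increases any of our norms. Since the Wronskian $W$ of $V$ is not zero, there are unique
$h_0,\dots,h_{r-1}\in K(x)$ such that $\nabla_0+\sum h_j\theta^j$ annihilates $V$. Both
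$\nabla-\nabla_0$ and $\theta$ are $K(y)$-linear, so on $E_q$ we have
\begin{equation}\label{nabla}
\nabla=\nabla_0+h_0+h_1\theta+\dots+h_{r-1}\theta^{r-1}.
\end{equation}
It suffices to prove that $|h_j|_\rho\leq1$.

By Cramer's rule, $h_jW$ is a polynomial divisible by $x^{\sigma(A)}$ and of degree at most
$\sigma(B)$. So $h_j$ is regular at $0$ and $\infty$. The lowest terms give
$\sum_jh_j(0)a^j=-\lfloor a/q\rfloor$ for $a\in A$, whence $h_j(0)\in\F_p$. Similarly
$h_j(\infty)\in\F_p$. Thus $|h_j|_\rho\leq1$ for very small and for very large $\rho$.

The numbers $|z_i|$ cut the half-line $\rho>0$ into intervals. On each of them
$\log|W|_\rho$ is an affine function of $\log\rho$, and so $\log|h_j|_\rho$ is convex.
Suppose that some $|h_j|_\rho$ exceeds $1$. Then the maximum over all $j$ and $\rho$ is
attained at some $\rho=|z_i|$. Rescale $x$ so that $z_i=1$, and choose $\lambda\in K$ such
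that $|\lambda|>1$ is this maximum.

\medskip
2) Let $H_j\in k(x)$ be the reduction of $h_j/\lambda$. Not all $H_j$ are zero. They are
regular at $0$ and $\infty$, since a pole there would give $|h_j|_\rho>|\lambda|$ for some
$\rho$ close to $1$. By (\ref{nabla}), the operator $\nabla/\lambda$ does not increase the
norm $|\cdot|_1$, and it induces the $k(y)$-linear operator
$$
\phi=H_0+H_1\theta+\dots+H_{r-1}\theta^{r-1}\,:\ \bar E_q\to\bar E_q\,.
$$
We have $\phi\neq0$, because $E_q$ is good at $1$. The relation
$(\nabla/\lambda)^p=\lambda^{1-p}\,(\nabla/\lambda)$ gives $\phi^p=0$.

If $f\in\bar E_q$ has the order $a$ at $0$, then $\phi f=\chi f$ up to terms of higher
order, where $\chi=\sum H_j(0)a^j$. Iterating, we get $\chi^p=0$. The same argument applies
at infinity. Therefore
\begin{equation}\label{strict}
\text{$\phi$ strictly increases orders at $0$ and strictly decreases degrees.}
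\end{equation}

\medskip
3) We construct a basis of $\Lambda_q$ which is orthonormal at $\rho=1$. Start with any basis
of elements of norm $1$. Its coefficients lie in a finite extension of $k((t))$, where the
absolute value is discrete. If the reductions are dependent, write a relation with coprime
coefficients in $k[y]$ and complete it to a matrix in $\GL_r(k[y])$. This matrix gives a new
basis in which some norm is less than $1$. Restoring the norms by constant factors from the
same extension increases the norm of the Wronskian. That norm never exceeds $1$, so the
process stops.

Applying a matrix in $\GL_r(k[y^{\pm1}])$, we get an orthonormal basis $g_j$ of $\Lambda_q$
such that the $\bar g_j$ form a minimal basis of the module they span. We may assume that
their intervals $[\alpha_j,\beta_j]$ satisfy $0\leq\alpha_1<\dots<\alpha_r<q$.

For $\rho$ slightly less than $1$, the monomial $x^{\alpha_j}$ dominates in $g_j$. So the
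reduction of $E_q$ at $\rho$ has the basis $x^{\alpha_1},\dots,x^{\alpha_r}$. Since $E_q$ is
good at $\rho$, the $\alpha_j$ are distinct modulo $p$. Taking $\rho$ slightly greater than
$1$ gives the same for the $\beta_j$. Hence $W[\bar g_1,\dots,\bar g_r]$ has the width
$\sum w(\bar g_j)$.

This width is also the number of roots of $W[g_1,\dots,g_r]$ of absolute value $1$, counted
with multiplicities. By Proposition~\ref{p3} and (\ref{apart}), it equals $\epsilon_i-r+1$.
Take the vector $c$ of Proposition~\ref{p3} for the point $z_i=1$, with $\max|c_j|=1$. Then
$\sum\bar c_j\bar g_j\neq0$ is divisible by $(x-1)^{\epsilon_i}$. Proposition~\ref{p2} shows
that all $\bar c_j$ are non-zero and that
\begin{equation}\label{cyclic}
\alpha_1\leq\beta_1<\alpha_2\leq\beta_2<\dots<\alpha_r\leq\beta_r<\alpha_1+q .
\end{equation}

\medskip
4) Write $\phi\bar g_j=\sum_l\Phi_{lj}(y)\bar g_l$. The non-zero terms of this sum have
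distinct orders at $0$ and distinct degrees. By (\ref{strict}) and (\ref{cyclic}), the matrix
$\Phi$ is regular at $y=0$ and at $y=\infty$. Moreover, $\Phi(0)$ is strictly lower triangular
and $\Phi(\infty)$ is strictly upper triangular.

On the other hand, $\Phi$ is the reduction of $\Gamma/\lambda$. By Proposition~\ref{p3}, the
entries of $(y-1)\Gamma/\lambda$ have no poles with $|y|=1$, so they can be written with
denominators which reduce to monomials. Hence their reductions have no poles in $k^*$, and
evaluation at $y=1$ commutes with reduction. It follows that
$$
\Phi(y)=\Phi(\infty)+\frac{M}{y-1}\,,
$$
where every column of the constant matrix $M$ is a multiple of $\bar c$.

Now $M=\Phi(\infty)-\Phi(0)$ has zeros on the diagonal, and $\bar c$ has no zero entries. So
$M=0$. Then $\Phi$ is a constant matrix which is strictly triangular in both senses, and
$\Phi=0$. This contradicts $\phi\neq0$.
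\end{pf}

\subsection{The proof of {\rm (\ref{limit})}}\label{s33}
The space $E_p$ is good at every $\rho$, because functions independent over $k(x^p)$ have a
non-zero Wronskian.

Suppose that $E_q$ is good at every $\rho$. The projections of $E_q$ onto the eigenspaces
$y^lE_{pq}$ are polynomials in $\nabla$ with coefficients in $\F_p$. By Proposition~\ref{p5}
they do not increase norms. Hence at every $\rho$ we have $\bar E_q=\sum_ly^l\bar E_{pq}$. So
a basis of $\bar E_{pq}$ is also a basis of $\bar E_q$, and its Wronskian is not zero. By
induction, all $E_q$ are good at every $\rho$.

For $q>d$, polynomials of degree at most $d$ which are independent over $k$ are independent
over $k(x^q)$. Thus a basis of $\bar V$ is a basis of $\bar E_q$, and (\ref{limit}) follows.
\hfill$\triangleleft$

\medskip
Fix a basis of $V$. Let $W$ be its Wronskian, and let $\pi_I$, for $r$-element sets
$I\subset\{0,\dots,d\}$, be the maximal minors of its matrix of coefficients. Then
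(\ref{limit}) can be restated as follows.

\begin{cor}\label{c1}
For every $\rho$ we have $\ \max_I|\pi_I|\,\rho^{\sigma(I)}=|W|_\rho$.
\hfill$\triangleleft$
\end{cor}

\section{Lifting of admissible chains}\label{S4}

\subsection{A family of intersections}\label{s41}
Let $C\subset\{0,\dots,d\}$ have $r$ elements. Take $D$ variables $v=(v_{cl})$, where
$c\in C$ and $l\in\{0,\dots,d\}\setminus C$, and one more variable $\tau$. Define two points
of $G$,
\begin{align*}
U_C^-(v,\tau)&=\Span\Big\{x^c+\sum_{l<c}v_{cl}\,x^l+\sum_{l>c}\tau^{l-c}v_{cl}\,x^l\Big\}_{c\in C}\,,\\
U_C^+(v,\tau)&=\Span\Big\{x^c+\sum_{l<c}\tau^{c-l}v_{cl}\,x^l+\sum_{l>c}v_{cl}\,x^l\Big\}_{c\in C}\,.
\end{align*}
For $\tau\neq0$, each of them parametrizes the chart $\pi_C\neq0$, and the substitution of
$\tau x$ for $x$ takes $U^+_C$ to $U^-_C$. For $\tau=0$ they depend on complementary sets of
variables. Then $U_C^-$ parametrizes the cell of spaces with the degrees $C$, and $U_C^+$
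parametrizes the cell of spaces with the exponents $C$ at $0$.

Fix an admissible chain $A_0\to\dots\to A_n$. Let $Y$ be the scheme of tuples
$$
(\tau_1,\dots,\tau_{n-1};\ v^1,\dots,v^{n-1};\ V_1,\dots,V_n)\,,\qquad V_i\in G,
$$
such that
\begin{equation}\label{glue}
V_i=U^-_{A_i}(v^i,\tau_i)\,,\qquad V_{i+1}=U^+_{A_i}(v^i,\tau_i)\,,\qquad 1\leq i<n,
\end{equation}
the space $V_1$ has the exponents $A$ at $0$, the space $V_n$ has the degrees $B$, and each
$V_i$ has the exponents $0,\dots,r-2,\,r-1+m_i$ at $1$.

Regard the $\tau_i$ as parameters. There are $(2n-1)D$ unknowns, and locally there are
$2(n-1)D+D$ equations, the same number. The fibre of $Y$ over $\tau=0$ is the product, as a
scheme, of the intersections of three cells for the types $(A_{i-1},A_i;m_i;1)$. By
Proposition~\ref{p4}, it has exactly one point at which all the Wronskians are non-zero, and
the Jacobian matrix of the equations is invertible at this point. Call it {\it the central
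point} of the chain.

\subsection{The proof of Theorem~\ref{T2}}\label{s42}
First we work over $K$, with points satisfying (\ref{apart}). Put $\tau_i=z_i/z_{i+1}$, so
that $0<|\tau_i|<1$. The formulas
$$
V_i=\{f(z_ix)\mid f\in V\}
$$
identify the fibre of $Y$ over this $\tau$ with an open subscheme of the intersection of the
cells of the type $(A,B;\m;\z)$.

By Hensel's lemma, this fibre has exactly one point with integral coordinates which reduces
to the central point. The Wronskian of the corresponding $V$ is not zero, because that of
$\bar V_1$ is not. The Jacobian matrix is still invertible, so the cells meet transversally
at $V$. Different chains give different spaces, since $A_i$ is the set of degrees of
$\bar V_i$.

Conversely, let $V$ be any space of the type $(A,B;\m;\z)$ over $K$, and let $1\leq i<n$. For
$|z_i|\leq\rho\leq|z_{i+1}|$ we have
$$
|W|_\rho={\rm const}\cdot\rho^{\,\sigma(A)+m_1+\dots+m_i}.
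$$
Let $A_i$ be a set $I$ which gives the maximum in Corollary~\ref{c1} at an interior point of
this interval. Since $|\pi_{A_i}|\rho^{\sigma(A_i)}\leq|W|_\rho$ on both sides of that point,
$\sigma(A_i)=\sigma(A)+m_1+\dots+m_i$. Hence $A_i$ gives the maximum at both ends of the
interval. This means that both $V_i$ and $V_{i+1}$ have integral coordinates in the chart
$\pi_{A_i}\neq0$. So (\ref{glue}) holds with integral $v^i$.

The limit $\bar V_i$ now lies in the closures of the three cells of the type
$(A_{i-1},A_i;m_i;1)$. Its Wronskian is not zero by (\ref{limit}). By Propositions~\ref{p1}
and~\ref{p4}, the sets $A_i$ form an admissible chain, and our point reduces to its central
point. Thus $V$ is one of the spaces constructed above.

This proves both assertions of the theorem over $K$, for all points satisfying (\ref{apart}).
Apply this with $k$ replaced by the algebraic closure of a field of rational functions
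$k(\zeta_1,\dots,\zeta_n)$, and with $z_i=\zeta_it^{-i}$. These $z_i$ are algebraically
independent over $k$. So the geometric generic fibre of the family of our intersections,
taken inside the open set $W\neq0$, is reduced and has one point for each admissible chain.
The same then holds over a dense open set of values of $\z$.
\hfill$\triangleleft$

\section{Rational functions}\label{S5}

\subsection{Admissible triples}\label{s51}
We return to the notation of Theorem~\ref{T1}, and move $z_1$ to $0$ and $z_n$ to $\infty$.
The classes in question correspond to the planes with $A=\{0,e_1\}$, $B=\{d-e_n,d\}$ and
$\m=(e_2-1,\dots,e_{n-1}-1)$.

Let $T\subset(0,1)^3$ be the open tetrahedron of triples which satisfy the strict triangle
inequalities and have the sum less than $2$. Call a triple of positive integers $(a,b,c)$
{\it admissible} if $a+b+c$ is odd and, for every $q$,
\begin{equation}\label{tetra}
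\big(\langle a\rangle_q,\langle b\rangle_q,\langle c\rangle_q\big)\in qT .
\end{equation}

\begin{prop}\label{p6}
The number $\sharp(\e)$ equals the number of sequences $c_1,\dots,c_{n-1}$ such that
$c_1=e_1$, $c_{n-1}=e_n$, and the triples $(c_{i-1},e_i,c_i)$, $1<i<n$, are admissible.
\end{prop}

\begin{pf}
Consider a step from a pair with the difference $a$ to a pair with the difference $c$, which
increases the sum by $b-1$. After a translation, the first pair is $\{0,a\}$, and the points
$b_j+\frac12$ are $(a+b\pm c)/2$. So $a+b+c$ is odd, and the second pair is determined by
$c$.

The alternation on $\R/q\Z$ means that $\sin\frac{\pi\xi}q\,\sin\frac{\pi(\xi-a)}q$ has
opposite signs at $\xi=(a+b\pm c)/2$, that is,
$$
\sin\frac{\pi(a+b+c)}{2q}\,\sin\frac{\pi(b+c-a)}{2q}\,
\sin\frac{\pi(a+c-b)}{2q}\,\sin\frac{\pi(a+b-c)}{2q}>0 .
$$
This product is even and $2q$-periodic in each variable. In the cube $[0,q]^3$ at most one
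factor is negative, and all four are positive exactly on $qT$. So the alternation is
equivalent to (\ref{tetra}). For large $q$, condition (\ref{tetra}) is (\ref{interlace}).

Thus the sequences correspond to the admissible chains, and Theorem~\ref{T2} applies. (If
$e_n>d$, there are neither functions nor chains.)
\end{pf}

\subsection{The proof of {\rm (\ref{formula})}}\label{s52}
The entries of an admissible triple are prime to $p$. For $e$ prime to $p$, the numbers
$\langle e\rangle_{p^N}$ and $e^{(N)}$ determine $\langle e\rangle_{p^{N+1}}$, and every
pair of values occurs. So the digits identify the positive integers prime to $p$ with the
sequences in which $1\leq e^{(0)}<p$, the other terms are odd numbers between $1$ and $2p-1$,
and almost all terms equal $1$. Also $e^{(0)}\equiv e$ modulo $2$.

Suppose that (\ref{tetra}) holds for $q=p^N$, and consider the point
$$
P=q^{-1}\big(\langle a\rangle_{pq},\langle b\rangle_{pq},\langle c\rangle_{pq}\big).
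$$
It lies in an image $T'$ of $T$ under the group generated by the reflections in the faces of
the unit cube. The centre of $T'$ is $\frac12\big(a^{(N)},b^{(N)},c^{(N)}\big)$. The planes
$\xi_1\pm\xi_2\pm\xi_3\in2\Z$ are permuted by this group and do not meet $T$, so they do not
meet $T'$. The faces of $pT$ lie in these planes. Hence $P\in pT$ if and only if the centre
of $T'$ is in $pT$.

By induction, $(a,b,c)$ is admissible if and only if the triple of zeroth digits has an odd
sum and lies in $pT$, and each of the other triples of digits lies in $2pT$. Therefore the
number in Proposition~\ref{p6} is a product of independent counts, one for each digit.

For $0<a,b<l$, the integers $c$ with $a+b+c$ odd and $(a,b,c)\in lT$ give the $sl_2$ fusion
rule $\chi_a\chi_b=\sum\chi_c$. Here $\chi_a$ is the function $\sin a\xi/\sin\xi$ on the
points $\xi=\pi j/l$, $0<j<l$. These functions are orthonormal for the weights
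$\frac2l\sin^2\xi$, so the corresponding count is $\nu_l$. If $a$ and $b$ are odd, then $c$
is automatically odd. This proves (\ref{formula}).
\hfill$\triangleleft$

\subsection{Jordan blocks}\label{s53}
Let $J_a$ be a nilpotent Jordan block of size $a$. By $J_a\otimes J_b$ we mean the
multiplication by $u+v$ in $k[u,v]/(u^a,v^b)$. The proof below uses the syzygy gap of C.~Han
and P.~Monsky, see \cite{Mo}.

\begin{prop}\label{p7}
Let $c$ be prime to $p$. Then $J_c$ occurs in $J_a\otimes J_b$ once if $(a,b,c)$ is
admissible, and does not occur otherwise.
\end{prop}

\begin{pf}
For any $c\geq0$, consider the relations $F_1+F_2+F_3=0$ between forms divisible by $u^a$,
$v^b$, $(u+v)^c$ respectively. They generate a free module with two generators, of degrees
$\mu(c)$ and $\mu(c)+\delta(c)$, where $\delta(c)\geq0$. The Hilbert series gives
$2\mu+\delta=a+b+c$ and
$$
\ell(c):=\dim k[u,v]/\big(u^a,v^b,(u+v)^c\big)=
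\frac{(a+b+c)^2+\delta(c)^2}4-\frac{a^2+b^2+c^2}2\,.
$$
Since $\mu(c)\leq\mu(c+1)\leq\mu(c)+1$, neighbouring values of $\delta$ differ by $1$. The
multiplicity of $J_c$ is $2\ell(c)-\ell(c-1)-\ell(c+1)\geq0$. It therefore equals $\delta(c)$
if $\delta$ has a local maximum at $c$, and $0$ otherwise.

At a local maximum, $\delta(c)\geq1$ and $\mu(c-1)=\mu(c)<\mu(c+1)$. Take a relation of degree
$\mu(c)$. Then $u+v$ does not divide $F_1$, and $(u+v)^{c+1}$ does not divide $F_3$. So the
plane spanned by the $F_i$ has the exponents $0,c$ at $u+v=0$, and its Wronskian is not zero.
Counting its roots, we get $2\mu(c)-2\geq a+b+c-3$, that is, $\delta(c)\leq1$. Hence
$\delta(c)=1$, and the plane gives a separable function of degree $\mu(c)$ with the indices
$a,b,c$. The triple is admissible by Proposition~\ref{p6}.

Conversely, an admissible triple gives such a function, of degree $d=(a+b+c-1)/2$. Its values
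at the three points are distinct, since any two indices add up to more than $d$. We get a
relation of degree $d$ between coprime forms, in which $F_3$ has the order exactly $c$. It is
not a multiple of a relation of lower degree. This forces $\delta(c)=1$ and $\delta(c-1)=0$.
In particular, the relation of degree $d$ is unique up to a factor. So $\mu(c+1)=d+1$, and
$\delta(c+1)=0$.
\end{pf}

By Proposition~\ref{p7}, a block of size divisible by $p$ never produces a block of size
prime to $p$ in a tensor product. By induction, the multiplicity of $J_1$ in
$J_{e_1}\otimes\dots\otimes J_{e_n}$ is the number of sequences $e_1=c_1,c_2,\dots,c_n=1$ with
all triples $(c_{i-1},e_i,c_i)$ admissible. The last triple is admissible exactly when
$c_{n-1}=e_n$ is prime to $p$. Together with Proposition~\ref{p6}, this completes the proof
of Theorem~\ref{T1}.
\hfill$\triangleleft$

\medskip
For Jordan blocks themselves, a product decomposition of the kind (\ref{formula}) is known
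from the modular representation theory of cyclic $p$-groups, see \cite{EO}.

\section{Comments}\label{S6}

\subsection{The degree of the Wronski map}\label{s61}
Let $a_r-a_1<p$ and $\sigma(B)-\sigma(A)\leq p-r$. Then a step satisfying (\ref{interlace})
is admissible if and only if $b_r<a_1+p$. Sufficiency is clear. For necessity, the balanced
set $S$ of Sec.~\ref{s24} has at most $p$ elements, so it cannot contain $a_1+p$. This is the
Pieri rule of the $sl_r$ fusion ring of level $p-r$, \cite{GW}. Hence, when $a_r-a_1<p$ and
all $m_i\leq p-r$, the number in Theorem~\ref{T2} is an $sl_r$ Verlinde number.

Take $A=\{0,\dots,r-1\}$, $B=\{d-r+1,\dots,d\}$ and all $m_i=1$. The solutions then form a
fibre of the Wronski map, which sends a space to its usual Wronskian.

\begin{cor}
For $r<p$ and $r\leq d$, the Wronski map $G\dashrightarrow\PP^{D}$ is dominant and separable.
Its degree is the number of standard Young tableaux with $r$ rows of length $d+1-r$ all of
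whose intermediate shapes $\lambda$ satisfy $\lambda_1-\lambda_r\leq p-r$. For $r=p-1$ it is
birational. \hfill$\triangleleft$
\end{cor}

For $r=2$ this count is contained in \cite{O1}.

\subsection{Rationality and good reduction}\label{s62}
Sec.~\ref{s42} gives an explicit substitute for genericity, namely (\ref{apart}). The schemes
$Y$ and their central points are defined over $\F_p$. So if the $z_i$ lie in $\F_p((t))$ and
have distinct absolute values, all solutions are defined over $\F_p((t))$. This is an analogue
of F.~Sottile's theorem \cite{So} on the reality of the special Schubert calculus.

The Schubert cells are smooth over the integers. Take a complete valued field of
characteristic $0$ with the residue field $k$, and points with generic residues. By
transversality and Hensel's lemma, each solution over $k$ lifts uniquely. Thus exactly
$\sharp(\e)$ of the classes counted in \cite{S} have a separable reduction.

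\subsection{The hypotheses of Theorem~\ref{T2}}\label{s63}
Transversality can fail if three points have non-special ramification, even for $p>d$. Take
$r=3$, $A=\{0,2,5\}$, $B=\{1,3,6\}$, and the exponents $0,2,4$ at $x=1$. The absence of the
exponent $1$ means that $V$ has a basis
$$
x^a\big(1+(\gamma-a)(x-1)\big),\quad a\in A,
$$
for some $\gamma$. For $p>5$, the absence of the exponent $3$ then reads
$3\gamma^2-17\gamma+18=0$. The discriminant is $73$, so the two solutions merge in
characteristic $73$.

For $r>p$ one might replace the Wronskian by the determinant of divided derivatives, but the
theorem then fails. In characteristic $3$, the span of $1+x^3$, $x$, $x^2$, $x^6$ has
$A=\{0,1,2,6\}$, $B=\{1,2,3,6\}$, and the exponents $0,1,2,6$ at $x=1$. That determinant is
not zero, yet $A$ and $B$ do not even satisfy (\ref{interlace}).

Finally, our results concern generic points. The polynomials $x^{p+2}+cx^p-x$ show that a
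type with $\sharp(\e)=0$ may occur at special points. We do not determine which types do.

\end{document}
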